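\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}

\begin{document}

\title{\bfseries Smooth tensor modules over the classical diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
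Let $M$ be a connected manifold, and let $G$ be a classical diffeomorphism group of $M$: the general, exact volume-preserving, Hamiltonian or contact group. We classify the $G$-invariant additive subgroups of the space of smooth sections of any natural vector bundle, without assuming that they are closed. They are the subgroups lying between the solution space of an invariant linear differential equation and the span of the Lie derivatives of its solutions. For compact $M$ it follows that every invariant linear subspace is closed, that the module of sections has finite length, and that every equivariant linear map is continuous. We then show that an irreducible tensor bundle over a compact manifold gives an algebraically simple module exactly when it is not a term of the de Rham complex, or of its symplectic or contact counterpart. As an application, the adjoint modules of all four groups are algebraically simple. For the Hamiltonian group this last fact is due to L.~Buhovsky and M.~Stoki\'c.
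\end{abstract}

\section{Introduction}

All manifolds below are smooth, connected and without boundary, and all vector spaces are real. For a vector bundle $E$, the symbols $\Gamma(E)$ and $\Gamma_c(E)$ stand for its smooth sections and its compactly supported smooth sections. Cartan's series $W$, $S$, $H$, $K$ of Lie algebras of vector fields correspond to four classical groups, consisting of general, exact volume-preserving, Hamiltonian and contact diffeomorphisms. On a compact manifold these are simple as abstract groups, by theorems of Thurston, Banyaga and Rybicki \cite{Th,Ba,Ry}. Their basic representations are the spaces of tensor fields and, more generally, the spaces of sections of natural bundles \cite{KMS}. For a classical group $G$ and a natural bundle $E$, we consider two questions:

(1) which subspaces of $\Gamma(E)$ are $G$-invariant?

(2) when is every section a finite linear combination of translates of a given one?

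The formal and polynomial versions of these questions have a long history. Rudakov \cite{R1,R2} determined the reducible tensor modules over the Lie algebras of types $W$, $S$ and $H$; see also Shen \cite{Sh}, and Bakalov, D'Andrea and Kac \cite{BDK} for type $K$. In the smooth setting, invariant operators between natural bundles were studied by Palais, Terng, Kirillov, and \v{C}ap and Slov\'ak \cite{Pa,Te,Ki,CS}.

These results do not answer (1) or (2). An invariant subspace is not known in advance to be closed, so one cannot pass from the group to its Lie algebra by differentiation. Neither of the obvious analogies predicts a short answer. For a finite-dimensional Lie group, the span of an orbit is $\sigma$-compact, so it never fills an infinite-dimensional Fr\'echet space. For the Lie algebra of smooth vector fields, the sections vanishing near a given point form a submodule that is not closed.

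The closest earlier result is that of Buhovsky and Stoki\'c \cite{BS1}. On a compact symplectic manifold, they write every smooth function of mean zero as a finite sum of Hamiltonian pullbacks of any given nonzero function of mean zero, and they bound the number of terms by the uniform norm. They interpret this as an infinitesimal form of Banyaga's theorem, and they treat open manifolds in \cite{BS2}. Their argument uses the fact that a function is a Darboux coordinate near a regular point. General tensor fields have no such normal form. To our knowledge, questions (1) and (2) have remained open for general tensor bundles, and even for the adjoint modules of the other three groups.

We answer (1) for all four groups and all natural bundles, and we do so for additive subgroups rather than only for subspaces. If $\g$ is the Lie algebra of $G$, then an additive subgroup $N$ of $\Gamma(E)$ is invariant if and only if
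\[
\g\cS\subseteq N\subseteq \cS
\]
for the solution space $\cS$ of an invariant linear differential equation, whose order is bounded in terms of $E$. On a compact manifold $\g\cS$ is closed and has finite codimension in $\cS$. Hence \emph{every invariant linear subspace is closed}. We then answer (2) by a necessary and sufficient condition for the simplicity of a tensor module. In particular, the Buhovsky--Stoki\'c theorem, apart from its uniform-norm bound, extends to the other classical groups. A necessary sign condition appears in the contact case and on the circle.

The passage from the group to the Lie algebra uses the iteration of Nash and Moser \cite{Na,Mo,Ha}. As in Gromov's work \cite[Sections 2.3 and 3.4.4]{Gr}, the linearized equation is solved by linear algebra on jets. Here the linearized operator need not be surjective, and its image need not be preserved by smoothing. We therefore keep each error in the form of a sum of Lie derivatives, and smooth only the potentials of the vector fields. For the simplicity criterion we extract the top coefficient from a product of two Lie derivatives depending polynomially on a parameter. This device comes from the theory of Shen--Larsson modules; see Hu, L\"u and Wang \cite[Lemmas 3.1 and 3.2]{HLW} and the earlier papers \cite{BF,LLZ}.

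Section 2 fixes the notation and collects the estimates that we need. Section 3 contains the classification of submodules (Theorem \ref{sandwich}), its consequences on compact manifolds (Theorem \ref{closed}), the simplicity criterion (Theorem \ref{simple}), and the list of submodules of differential forms (Theorem \ref{forms}). Section 4 applies these results to adjoint modules (Theorem \ref{adjoint}).

\section{Preliminaries}

A \emph{submodule} always means a $\Z G$-submodule, that is, a $G$-invariant additive subgroup. It is \emph{linear} if it is also a real subspace. A nonzero module is \emph{simple} if it has no submodules other than $0$ and itself. Spaces of smooth sections carry the $C^\infty$-topology. Matrix units are written $E_{ij}$, and $I$ is the identity matrix.

\subsection{The classical diffeomorphism groups}

Let $M$ have dimension $n\geq1$ and carry one of the following structures. In each case there is a bundle $P$ of \emph{potentials}, and a linear differential operator $h\mapsto X_h$ of order at most one from $\Gamma(P)$ to vector fields.

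\begin{itemize}
\item[(W)] An orientation. Here $P=TM$ and $X_h=h$.
\item[(S)] A volume form $\mu$, with $n\geq3$. Here $P=\Lambda^{n-2}T^*M$ and $\iota_{X_h}\mu=-dh$.
\item[(H)] A symplectic form $\omega$, with $n=2m$. Here $P=M\times\R$ and $\iota_{X_h}\omega=-dh$. We put $\mu=\omega^m$.
\item[(K)] A cooriented contact distribution $\cD$, with $n=2m+1\geq3$. Here $P=TM/\cD$, and $X_h$ is the contact vector field projecting to $h$.
\end{itemize}

A smooth family of potentials $h_t$, $0\leq t\leq1$, with supports in a fixed compact set, \emph{generates} an isotopy $\psi_t$, namely the flow of $-X_{h_t}$. The maps $\psi_1$ form the classical group $G$, and we put $\g=\{X_h\mid h\in\Gamma_c(P)\}$. If $h_t=h$ is constant, we write $\psi_t=\exp(th)$. The values of $\g$ span each tangent space, so $G$ is transitive on $M$.

An \emph{adapted chart} is a coordinate ball on which the structure is standard. In cases (W), (S) and (H) we put $D_a=\partial/\partial x_a$, with $\mu=dx_1\wedge\dots\wedge dx_n$ in case (S) and $\omega=\omega_0:=\sum_i dx_{2i-1}\wedge dx_{2i}$ in case (H). In case (K) the coordinates are $(x,z)\in\R^{2m}\times\R$, and $\cD$ is the kernel of $\alpha=dz+\frac12\omega_0(x,dx)$. We trivialize $P$ by $\alpha$ and frame $\cD$ by
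\[
D_a=\partial/\partial x_a-\tfrac12\omega_0(x,e_a)\,\partial_z,\qquad 1\leq a\leq 2m .
\]
These fields and $\partial_z$ are left invariant for the product $(x,z)(x',z')=(x+x',z+z'-\frac12\omega_0(x,x'))$.

\subsection{Natural bundles and tensor bundles}

By a \emph{natural bundle} we mean a vector bundle $E$ of finite rank, with an action of $G$ by bundle automorphisms covering the action on $M$, which has the following property. If $h_t$ generates $\psi_t$ and $u\in\Gamma(E)$, then $u(t)=\psi_tu$ is smooth on $[0,1]\times M$ and satisfies
\begin{equation}\label{transport}
\partial_tu(t)=\cL_{h_t}u(t),\qquad\text{where locally}\quad \cL_hu=X_hu+A_hu .
\end{equation}
Here $X_h$ acts on the components of $u$, and $h\mapsto A_h$ is a matrix-valued linear differential operator with smooth coefficients, of order at most some fixed $r\geq2$. Thus the Lie derivative $\cL_hu$ has total order at most $r$ in the pair $(h,u)$. By the method of characteristics, $\psi_tu$ depends smoothly on any further parameters.

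This class is closed under direct sums. It contains all vector bundles that are natural for the given structure in the usual sense \cite{KMS}, such as bundles of tensors, densities, jets, and differential operators of bounded order.

Let $G_0$ be $\mathrm{GL}_n^+$, $\mathrm{SL}_n$, $\mathrm{Sp}_{2m}$ or $\mathrm{Sp}_{2m}\times\R_{>0}$ in the four cases. It is the structure group of $TM$, or of $\cD$ in case (K). A \emph{tensor bundle} is the bundle $E$ associated with a finite-dimensional irreducible real representation $(V,\rho)$ of $G_0$, and $\Gamma(E)$ is then a \emph{tensor module}. In an adapted chart,
\begin{equation}\label{lie}
\cL_hu=X_hu-\rho(B_h)u,\qquad\text{where}\quad [X_h,D_c]=-\sum_b(B_h)_{bc}D_b .
\end{equation}
In case (S), we regard a function $f$ on the chart as the potential $f\,dx_3\wedge\dots\wedge dx_n$. Then in cases (S), (H) and (K),
\begin{equation}\label{XB}
X_f=\epsilon f\partial_z+\sum_{a,b}\pi_{ab}(D_af)D_b,\qquad (B_f)_{bc}=\sum_a\pi_{ab}D_cD_af .
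\end{equation}
Here $\epsilon=1$ in case (K), and the first term is absent otherwise. The constant matrix $\pi$ is $E_{12}-E_{21}$ in case (S), and is the matrix of $\omega_0$ in cases (H) and (K).

Write $\Lambda^k_0$ for primitive $k$-forms. We call the following tensor bundles \emph{exceptional}:
\begin{itemize}
\item in cases (W) and (S), the bundles $\Lambda^kT^*M$ with $0\leq k\leq n$;
\item in case (H), the bundles $\Lambda_0^kT^*M$ with $0\leq k\leq m$;
\item in case (K), the bundles $\cR^k=\Lambda^k_0\cD^*$ and $\cR^{n-k}=(\cR^k)^*\otimes\Lambda^nT^*M$ with $0\leq k\leq m$.
\end{itemize}
The fibres of $\cR^k$ and $\cR^{n-k}$ are both isomorphic to $\Lambda_0^k$ over $\mathrm{Sp}_{2m}$. The element $I$ of the Lie algebra of $G_0$ acts on them by the distinct scalars $-k$ and $k-2m-2$.

\begin{theorem}[Rumin \cite{Ru}]\label{rumin}
In case (K) there are differential operators $d_j\colon\Gamma(\cR^j)\to\Gamma(\cR^{j+1})$, $0\leq j<n$, which commute with contactomorphisms and form a resolution of the constant sheaf $\R$.
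\end{theorem}

Each $d_j$ is nonzero. Otherwise the constant sheaf would have a fine resolution of length less than $n$, although $H^n_c(\R^n)\neq0$.

\subsection{The norms $\|\cdot\|_l$ and the operators $S_\theta$}

Let $\Delta$ be a closed ball in a chart over which $E$ and $P$ are trivialized. For an integer $l\geq0$, let $\|\cdot\|_l$ be the $C^l$-norm on $\Delta$. The interpolation inequalities \cite[Part II, Section 2.2]{Ha} give
\begin{equation}\label{interp}
\|f\|_i\|f'\|_{l-i}+\|ff'\|_l\leq C_l\bigl(\|f\|_l\|f'\|_0+\|f\|_0\|f'\|_l\bigr),\qquad 0\leq i\leq l .
\end{equation}
Suppose that a matrix function $F$ satisfies $|F-I|\leq\frac12$ on $\Delta$ in the operator norm. Differentiating $FF^{-1}=I$ and using \eqref{interp}, we get by induction
\begin{equation}\label{inverse}
\|F^{-1}\|_l\leq C_l(1+\|F\|_l).
\end{equation}
The next two estimates are standard. We include the proofs because we need to control supports.

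\begin{lemma}\label{smoothing}
There are linear operators $S_\theta$, $\theta\geq1$, on $C_c^\infty(\R^n)$ which enlarge supports by at most $\theta^{-1/2}$ and satisfy, for $f$ supported in $\Delta$,
\[
\|S_\theta f\|_{l+j}\leq C_{l,j}\,\theta^j\|f\|_l,\qquad \|f-S_\theta f\|_0\leq C_l\,\theta^{-l}\|f\|_l\qquad(l,j\geq0).
\]
\end{lemma}

\begin{proof}
Take a real Schwartz function $\varrho$ whose Fourier transform equals $1$ near $0$. Take a cutoff $\chi$ supported in the unit ball and equal to $1$ near $0$. Let $S_\theta$ be convolution with $\theta^n\varrho(\theta y)\chi(\theta^{1/2}y)$. The derivatives of order $j$ of this kernel have $L^1$-norm $O(\theta^j)$, which gives the first estimate. Without the factor $\chi$, the second estimate follows from Taylor's formula, since $\varrho$ has integral $1$ and its higher moments vanish. The factor $\chi$ changes the kernel by $O(\theta^{-l})$ in $L^1$, for every $l$.
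\end{proof}

\begin{lemma}\label{flow}
Let $h$ be supported in the interior of $\Delta$, with $\|h\|_{r+1}\leq1$, and let $u(t)=\exp(th)u$. Then
\[
\|u(t)\|_l\leq C_l\bigl(\|u\|_l+\|h\|_{l+r}\|u\|_1\bigr)\qquad(l\geq1,\ 0\leq t\leq1).
\]
\end{lemma}

\begin{proof}
Apply a partial derivative $\partial^a$ with $|a|\leq l$ to \eqref{transport}. We have $\|X_h\|_j+\|A_h\|_j\leq C_j\|h\|_{j+r}$, so the Leibniz rule and \eqref{interp} give
\[
\|(\partial_t-X_h)\partial^au(t)\|_0\leq C_l\bigl(\|u(t)\|_l+\|h\|_{l+r}\|u(t)\|_1\bigr).
\]
Integrate along the characteristics, which stay in $\Delta$. For $l=1$, Gronwall's inequality gives $\|u(t)\|_1\leq C\|u\|_1$. Substituting this and applying Gronwall's inequality again proves the lemma.
\end{proof}

\section{Modules of sections over $G$}

Let $E$ be a natural bundle. The group $G$ acts on the jet bundle $J^rE$. For a $G$-invariant vector subbundle $R\subseteq J^rE$, put
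\[
\cS(R)=\{u\in\Gamma(E)\mid j^r_xu\in R_x\ \text{for all } x\in M\}.
\]
This is a closed linear submodule. Note that $R$ is determined by one fibre, which is a subspace of the finite-dimensional space $J^r_xE$ invariant under the stabilizer of $x$.

Conversely, let $N\subseteq\Gamma(E)$ be a submodule, and let $(R_N)_x$ be the real span of $\{j_x^ru\mid u\in N\}$. Its dimension is independent of $x$, by transitivity. So $R_N$ is a smooth invariant subbundle of $J^rE$, locally framed by jets of elements of $N$, and $N\subseteq\cS(R_N)$. We also put
\[
\g N=\Bigl\{\sum_{\text{finite}}\cL_{h_i}u_i\ \Big|\ h_i\in\Gamma_c(P),\ u_i\in N\Bigr\}.
\]
This is a real vector space even when $N$ is not, since scalars can be absorbed into the $h_i$.

\subsection{Submodules of $\Gamma(E)$}

\begin{lemma}\label{transfer}
Let $v,u_1,\dots,u_\ell\in\Gamma(E)$. Suppose that $j^rv=\sum_if_i\,j^ru_i$ on an open set $U$, with $f_i\in C^\infty(U)$. Then
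\[
\cL_hv=\sum_i\cL_{f_ih}u_i
\]
for every potential $h$ with compact support in $U$.
\end{lemma}

\begin{proof}
In local trivializations, consider
\[
\tau(x,y)=h(x)\otimes\Bigl(v(y)-\sum_if_i(x)u_i(y)\Bigr).
\]
Its $y$-derivatives of order at most $r$ vanish at $y=x$. Hence $\tau=O(|x-y|^{r+1})$ locally, and all its derivatives of order at most $r$ in $(x,y)$ vanish on the diagonal. The difference $\cL_hv-\sum_i\cL_{f_ih}u_i$ is a linear combination of these derivatives, restricted to the diagonal.
\end{proof}

\begin{lemma}\label{integral}
Let $N$ be a submodule and $\cS=\cS(R_N)$. Let $v_\lambda\in\cS$ and $h_\lambda\in\Gamma_c(P)$ depend smoothly on a parameter $\lambda$ in a closed cube, with the supports of the $h_\lambda$ in a fixed compact set. Then $\int\cL_{h_\lambda}v_\lambda\,d\lambda\in\g N$. In particular, $\g\cS=\g N$, and $gv-v\in\g N$ for all $g\in G$ and $v\in\cS$.
\end{lemma}

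\begin{proof}
By a partition of unity, we may assume that the supports lie in a compact subset of an open set over which $R_N$ has a frame $j^ru_1,\dots,j^ru_\ell$ with $u_i\in N$. Write $j^rv_\lambda=\sum_if_{i,\lambda}\,j^ru_i$ there. By Lemma \ref{transfer}, the integral equals $\sum_i\cL_{h_i}u_i$ with $h_i=\int f_{i,\lambda}h_\lambda\,d\lambda$. Constant families give $\g\cS=\g N$. Finally, $\psi_1v-v=\int_0^1\cL_{h_t}\psi_tv\,dt$ by \eqref{transport}.
\end{proof}

Thus finite differences are sums of Lie derivatives. The next proposition gives the converse, and it is the analytic core of the paper.

\begin{proposition}\label{nash}
Let $R\subseteq J^rE$ be an invariant subbundle. Let $\Delta$ be a ball as in Section 2.3, and let $\Delta_0$ be a closed ball in its interior. Suppose that the $r$-jets of $u^0_1,\dots,u^0_\ell\in\cS(R)$ frame $R$ near $\Delta$. Then there are an integer $l_0$ and a number $\eta>0$ with the following property. For all potentials $h_1^0,\dots,h_\ell^0$ supported in $\Delta_0$ with $\|h^0_i\|_{l_0}\leq\eta$, there are $g_1,\dots,g_\ell\in G$ such that
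\[
\sum_{i=1}^\ell\cL_{h_i^0}u_i^0=\sum_{i=1}^\ell(g_iu_i^0-u_i^0).
\]
\end{proposition}

\begin{proof}
Bold letters denote $\ell$-tuples, with the maximum norm. Constants may depend on $\Delta$, the trivializations and $\bu^0$, and on $l$ where indicated.

For a tuple $\bv$ in $\cS(R)$, define a matrix function $[\bv]$ on $\Delta$ by $j^rv_i=\sum_j[\bv]_{ij}\,j^ru^0_j$. It is linear in $\bv$, and
\[
[\bu^0]=I,\qquad \|[\bv]\|_l\leq C_l\|\bv\|_{l+r}.
\]
Fix $\delta\in(0,1]$ such that $\|\bv-\bu^0\|_r\leq\delta$ implies $|[\bv]-I|\leq\frac12$ on $\Delta$.

\smallskip
\emph{Step 1: one correction.} Let $\bu$ be a tuple in $\cS(R)$, let $\bh$ be a tuple of potentials, and let $\theta\geq1$. Put
\[
\hat\bh=S_\theta\bh,\qquad \eps=\|\bh\|_0,\qquad \beta_l=1+\|\bu\|_{l+r}+\|\bh\|_l\quad(l\geq1).
\]
Assume that $\bh$ and $\hat\bh$ are supported in the interior of $\Delta$, and that
\begin{equation}\label{assume}
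\eps\leq1,\qquad\|\hat\bh\|_{2r+1}\leq1,\qquad\|\bu-\bu^0\|_r\leq\delta/2 .
\end{equation}
Let $u_i(t)=\exp(t\hat h_i)u_i$ for $0\leq t\leq1$. Since $\|\bu\|_1\leq C$, Lemmas \ref{smoothing} and \ref{flow} give
\begin{equation}\label{high}
\|\bu(t)\|_{l+r}\leq C_l\bigl(\|\bu\|_{l+r}+\|\hat\bh\|_{l+2r}\bigr)\leq C_l\theta^{2r}\beta_l .
\end{equation}
For $l=1$ the middle expression is at most $C\beta_1$, by \eqref{assume}. So \eqref{transport} gives
\begin{equation}\label{low}
\|\bu(t)-\bu\|_r\leq C\|\hat\bh\|_{2r}\,\beta_1\leq C\theta^{2r}\eps\beta_1 .
\end{equation}
Assume also that the right side of \eqref{low} is at most $\delta/2$. Put $\bu'=\bu(1)$ and $\bar\bu=\int_0^1\bu(t)\,dt$. Both tuples lie in $\cS(R)$, and $|[\bu']-I|\leq\frac12$. Since $u_i'=u_i+\cL_{\hat h_i}\bar u_i$, we have
\[
u_i+\cL_{h_i}u_i=u_i'+\cL_{h_i-\hat h_i}u_i+\cL_{\hat h_i}(u_i-\bar u_i).
\]
The matrices $F=[\bu][\bu']^{-1}$ and $F'=[\bu-\bar\bu][\bu']^{-1}$ express the $r$-jets of $\bu$ and of $\bu-\bar\bu$ in terms of those of $\bu'$. Define
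\[
h_j'=\sum_i\bigl(F_{ij}(h_i-\hat h_i)+F'_{ij}\hat h_i\bigr).
\]
Lemma \ref{transfer} now yields the exact identity
\begin{equation}\label{conserved}
\sum_i(u_i+\cL_{h_i}u_i)=\sum_i(u_i'+\cL_{h_i'}u_i').
\end{equation}
The support of $\bh'$ lies within distance $\theta^{-1/2}$ of that of $\bh$. By \eqref{interp}, \eqref{inverse}, \eqref{high} and \eqref{low},
\[
\|F\|_0\leq C,\qquad\|F'\|_0\leq C\min(1,\theta^{2r}\eps\beta_1),\qquad\|F\|_l+\|F'\|_l\leq C_l\theta^{2r}\beta_l .
\]
Let $\eps'$ and $\beta_l'$ be the quantities attached to $(\bu',\bh')$. Using \eqref{interp} and Lemma \ref{smoothing} once more, we obtain, for every $l\geq1$,
\begin{equation}\label{recursion}
\beta_l'\leq C_l\theta^{2r}\beta_l,\qquad \eps'\leq C_l\theta^{-l}\beta_l+C\theta^{2r}\eps^2\beta_1 .
\end{equation}

\smallskip
\emph{Step 2: iteration.} Put
\[
p=4r+2,\qquad q=4r+2p+3,\qquad l_0=p+2q,\qquad\theta_{\nu+1}=\theta_\nu^{3/2},
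\]
so that $2r+p=\frac32p-1=\frac12(q-3)$. We take $\theta_0$ large, independently of $\bh^0$, and put $\eta=\theta_0^{-q}$. In particular, we require $\sum_\nu\theta_\nu^{-1/2}$ to be smaller than both $\delta/2$ and the distance from $\Delta_0$ to $\partial\Delta$.

Let $(\bu^{\nu+1},\bh^{\nu+1})$ be obtained from $(\bu^\nu,\bh^\nu)$ by Step 1 with $\theta=\theta_\nu$. We check by induction that all the steps are defined and that
\begin{equation}\label{induction}
\beta_{l_0}^\nu\leq\theta_\nu^p,\qquad\eps_\nu\leq\theta_\nu^{-q},\qquad\|\bu^\nu-\bu^0\|_r\leq\sum_{j<\nu}\theta_j^{-1}.
\end{equation}
For $\nu=0$ this holds once $\theta_0^p\geq2+\|\bu^0\|_{l_0+r}$. Suppose that it holds for $\nu$. The supports stay in the interior of $\Delta$ by the choice of $\theta_0$. We have $\|\hat\bh^\nu\|_{2r+1}\leq C\theta_\nu^{2r+1-q}\leq1$. The right side of \eqref{low} is at most $C\theta_\nu^{2r+p-q}\leq\theta_\nu^{-1}\leq\delta/2$. So Step 1 applies, and the third inequality in \eqref{induction} holds for $\nu+1$. The other two follow from \eqref{recursion}:
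\[
\beta_{l_0}^{\nu+1}\leq C\theta_\nu^{3p/2-1}\leq\theta_{\nu+1}^p,\qquad
\eps_{\nu+1}\leq C\theta_\nu^{-2q}+C\theta_\nu^{-3(q+1)/2}\leq\theta_{\nu+1}^{-q}.
\]

\smallskip
\emph{Step 3: higher norms.} From now on constants may depend on $\bh^0$. For every $l$, \eqref{recursion} gives
\[
\theta_{\nu+1}^{-p}\beta_l^{\nu+1}\leq C_l\theta_\nu^{-1}\cdot\theta_\nu^{-p}\beta_l^\nu ,
\]
so $\beta_l^\nu=O(\theta_\nu^p)$. Suppose that $\eps_\nu=O(\theta_\nu^{-s})$ for some $s\geq q$. Taking $l$ large in \eqref{recursion}, we get
\[
\eps_{\nu+1}=O\bigl(\theta_\nu^{(q-3)/2-2s}\bigr)=O\bigl(\theta_{\nu+1}^{-s-1}\bigr).
\]
Hence $\eps_\nu=O(\theta_\nu^{-s})$ for every $s$. It follows that $\|\hat\bh^\nu\|_l\leq C_l\theta_\nu^l\eps_\nu=O(\theta_\nu^{-1})$ for every $l$. Also $\|\bh^\nu\|_r^2\leq C\eps_\nu\beta^\nu_{2r}\to0$, by \eqref{interp}.

\smallskip
\emph{Step 4: the limit.} Choose $\sigma\in C_c^\infty(0,1)$ with integral $1$, and put $t_\nu=1-2^{-\nu}$. Define
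\[
H_{i,t}=2^{\nu+1}\sigma\bigl(2^{\nu+1}(t-t_\nu)\bigr)\hat h_i^\nu\quad\text{for } t_\nu\leq t\leq t_{\nu+1},\qquad H_{i,1}=0 .
\]
Since $2^{j\nu}\theta_\nu^{-1}\to0$ for every $j$, this family is smooth on $[0,1]\times M$. It is supported in $\Delta$, and the isotopy $\psi_{i,t}$ that it generates satisfies $\psi_{i,t_\nu}u_i^0=u_i^\nu$. Put $g_i=\psi_{i,1}\in G$. By \eqref{conserved},
\[
\sum_i(u_i^0+\cL_{h^0_i}u_i^0)=\sum_i(u_i^\nu+\cL_{h_i^\nu}u_i^\nu)
\]
for all $\nu$. The right side tends uniformly to $\sum_ig_iu_i^0$, because $\|\bh^\nu\|_r\to0$ and $\|\bu^\nu\|_1$ is bounded.
\end{proof}

We can now classify the submodules.

\begin{theorem}\label{sandwich}
Let $E$ be a natural bundle. An additive subgroup $N\subseteq\Gamma(E)$ is $G$-invariant if and only if
\[
\g\,\cS(R)\subseteq N\subseteq\cS(R)
\]
for some invariant subbundle $R\subseteq J^rE$. One may take $R=R_N$, and then $\g\,\cS(R)=\g N$. In particular, every submodule is stable under $\cL_h$ for all $h\in\Gamma_c(P)$.
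\end{theorem}

\begin{proof}
Let $N$ be a submodule. By Lemma \ref{integral}, it suffices to prove $\g N\subseteq N$. A partition of unity and Lemma \ref{transfer} write any element of $\g N$ as a finite sum of sections $v=\sum_i\cL_{h_i}u_i$ of the following kind: the $u_i\in N$ and the balls $\Delta_0\subset\Delta$ satisfy the hypothesis of Proposition \ref{nash} for $R_N$, and the $h_i$ are supported in $\Delta_0$. For a large integer $j$, the proposition applies to the potentials $h_i/j$ and gives $v/j\in N$. Hence $v\in N$.

Conversely, Lemma \ref{integral}, applied to the submodule $\cS(R)$, shows that $gv-v\in\g\,\cS(R)$ for all $v\in\cS(R)$. So every subgroup between $\g\,\cS(R)$ and $\cS(R)$ is invariant.
\end{proof}

For the rest of this subsection, let $M$ be compact. We use an averaging operator similar to de Rham's regularization \cite{dR}. Choose potentials $h_1,\dots,h_d$ whose vector fields span every tangent space. For $\lambda\in\R^d$, put $h_\lambda=\sum_j\lambda_jh_j$. The map
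\[
(\lambda,x)\mapsto(\exp(-h_\lambda)(x),x)\in M\times M
\]
is a submersion for $\lambda$ in a small cube around $0$. For a smooth function $\chi\geq0$ of integral $1$ supported inside this cube, define
\begin{equation}\label{average}
Tv=\int\chi(\lambda)\exp(h_\lambda)v\,d\lambda .
\end{equation}
Integration along the fibres of the submersion shows that $T$ has a smooth Schwartz kernel.

\begin{theorem}\label{closed}
Let $M$ be compact, and let $E$ and $E'$ be natural bundles.

(1) For each invariant subbundle $R\subseteq J^rE$, the space $\g\,\cS(R)$ has finite codimension in $\cS(R)$.

(2) Every linear submodule of $\Gamma(E)$ is closed.

(3) The $\R G$-module $\Gamma(E)$ has finite length.

(4) If $N\subseteq\Gamma(E)$ is a linear submodule, then every $G$-equivariant linear map $N\to\Gamma(E')$ is continuous. So is every invariant linear functional on $N$.
\end{theorem}

\begin{proof}
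Put $\cS=\cS(R)$. For $v\in\cS$ we have $Tv\in\cS$, and by Lemma \ref{integral},
\[
Tv-v=\int\!\!\int_0^1\cL_{\chi(\lambda)h_\lambda}\exp(th_\lambda)v\,dt\,d\lambda\in\g\cS .
\]
Let $\mathcal H$ be the closure of $\cS$ in the space of $L^2$-sections. The operator $T$ is continuous from $L^2$ to $\Gamma(E)$, and $\cS$ is closed in $\Gamma(E)$. Hence $T\mathcal H\subseteq\cS$. Since $T$ is compact on $\mathcal H$, the space $(1-T)\mathcal H$ is closed and has finite codimension in $\mathcal H$. If $w\in\mathcal H$ and $w-Tw\in\cS$, then $w\in\cS$. Therefore
\[
\cS\cap(1-T)\mathcal H=(1-T)\cS\subseteq\g\cS .
\]
So $\g\cS$ contains a closed subspace of finite codimension in $\cS$. This proves (1), and it shows that every subspace between $\g\cS$ and $\cS$ is closed. Now (2) follows from Theorem \ref{sandwich}.

In an ascending or descending sequence of linear submodules $N$, the bundles $R_N$ are eventually equal to a fixed $R$. From then on the terms lie between $\g\,\cS(R)$ and $\cS(R)$, so they stabilize by (1). This proves (3).

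The graph of a map as in (4) is a linear submodule of $\Gamma(E\oplus E')$. By (2), both this graph and $N$ are closed, so the closed graph theorem applies. An invariant functional is an equivariant map to the constant functions.
\end{proof}

The number of translates needed is locally bounded.

\begin{proposition}\label{bounded}
Let $M$ be compact, and let $N$ be the submodule generated by $u\in\Gamma(E)$. There are $u_1,\dots,u_d\in Gu$ and a neighbourhood $O$ of $0$ in $\g N$ such that every $v\in O$ has the form $\sum_{i=1}^d(g_iu_i-u_i)$ with $g_i\in G$.
\end{proposition}

\begin{proof}
The bundle $R_N$ is locally framed by jets of elements of $Gu$. Cover $M$ by the interiors of finitely many balls $\Delta_0$ as in Proposition \ref{nash}, and list the members of all the corresponding frames as $u_1,\dots,u_d$. Consider the Fr\'echet space of tuples $(h_i)$, where each $h_i$ is supported in the ball $\Delta_0$ belonging to $u_i$. By Lemma \ref{transfer}, the continuous linear map $(h_i)\mapsto\sum_i\cL_{h_i}u_i$ sends this space onto $\g N$. Since $\g N$ is closed, the map is open. Now apply Proposition \ref{nash} in each ball.
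\end{proof}

\begin{remark}
This subsection uses only \eqref{transport}, the transitivity of $\g$, and the fact that potentials can be multiplied by functions. In particular, its results need neither the orientation in case (W) nor the coorientation in case (K).
\end{remark}

\subsection{Simplicity of tensor modules}

In this subsection $M$ need not be compact, $E$ is the tensor bundle attached to $(V,\rho)$, and $N$ is a nonzero submodule of $\Gamma(E)$.

\begin{lemma}\label{span}
(1) The values of $N$ span every fibre of $E$.

(2) Let $U$ be an adapted chart, and let $\kappa\in\mathrm{End}(V)$ be nonzero. If $f\kappa u\in N$ for all $f\in C_c^\infty(U)$ and $u\in N$, then $\Gamma_c(E)\subseteq N$.
\end{lemma}

\begin{proof}
(1) The span of the values at $x$ is nonzero, by transitivity, and it is invariant under the stabilizer of $x$. Centre an adapted chart at $x$. For each $B$ in the Lie algebra of $G_0$, there is $h\in\Gamma_c(P)$ with $X_h(x)=0$ and $B_h(x)=B$. Indeed, cut off a potential of the linear vector field given by $B$; in case (K), cut off the sum of a quadratic form in $x_1,\dots,x_{2m}$ and a multiple of $z$. Then $\exp(th)$ acts on $E_x$ by $e^{-t\rho(B)}$. Since $G_0$ is connected and $V$ is irreducible, the span is $E_x$.

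(2) The submodule $\{w\in\Gamma(E)\mid fw\in N\text{ for all }f\in C_c^\infty(M)\}$ contains the sections $f\kappa u$, so it is nonzero by (1). Applying (1) to this submodule and using a partition of unity gives the result.
\end{proof}

Let $a$ and $b$ be potentials on an adapted chart, with $b$ compactly supported. We may cut off $a$ away from the support of $b$ without changing $\cL_a\cL_b$. So Theorem \ref{sandwich} gives
\begin{equation}\label{product}
\cL_a\cL_bN\subseteq\g N\subseteq N .
\end{equation}
If a section depends polynomially on $s\in\R$ and always lies in the vector space $\g N$, then so do its coefficients, by the Vandermonde determinant. We apply this to \eqref{product}, as is done for Laurent polynomial vector fields in \cite[Lemma 3.1]{HLW}.

\begin{lemma}\label{top}
Suppose that $\Gamma_c(E)\not\subseteq N$. Then $\rho(E_{11})^2+\rho(E_{11})=0$ in case (W), and $\rho(E_{21})^2=0$ in the other three cases.
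\end{lemma}

\begin{proof}
Let $u\in N$ and $f\in C_c^\infty(U)$, where $U$ is an adapted chart. In case (W), formula \eqref{lie} gives
\begin{align*}
\cL_{e^{sx_1}fD_1}u&=e^{sx_1}\bigl(\cL_{fD_1}u-sf\rho(E_{11})u\bigr),\\
\cL_{e^{-sx_1}D_1}(e^{sx_1}w)&=D_1w+s\bigl(1+\rho(E_{11})\bigr)w .
\end{align*}
The composite is polynomial in $s$, and its coefficient of $s^2$ is $-f(\rho(E_{11})^2+\rho(E_{11}))u$.

In the other cases, \eqref{XB} shows that $e^{-sx_1}\cL_{e^{sx_1}f}u$ is a polynomial in $s$ of degree at most two, whose coefficient of $s^2$ is $-f\rho(E_{21})u$. Moreover,
\begin{equation}\label{second}
\cL_{e^{-sx_1}}(e^{sx_1}w)=\epsilon\,\partial_zw-sD_2w-s^2\rho(E_{21})w .
\end{equation}
So the coefficient of $s^4$ in $\cL_{e^{-sx_1}}\cL_{e^{sx_1}f}u$ is $f\rho(E_{21})^2u$. In each case the coefficient lies in $N$, and Lemma \ref{span} (2) applies.
\end{proof}

In the contact case, one more operator is needed to determine the action of the centre of $G_0$.

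\begin{lemma}\label{contact}
In case (K), for each $0\leq k\leq m$ there is a real polynomial $\varphi_k$ of degree exactly two with the following property. If $V$ is a sum of copies of $\Lambda_0^k$ over $\mathrm{Sp}_{2m}$, and $\Gamma_c(E)\not\subseteq N$, then $\varphi_k(\rho(I))=0$.
\end{lemma}

\begin{proof}
For $y=(x,z)$ and $y'=(x',z')$, let
\[
\zeta(y,y')=z'-z+\tfrac12\omega_0(x,x')
\]
be the last coordinate of $y^{-1}y'$. Write $\zeta^2=\sum_ja_j(y)b_j(y')$ with polynomials $a_j,b_j$, and consider $\sum_j\cL_{a_j}\cL_{b_jf}u$.

Give the operators $D_a$ weight $1$ and $\partial_z$ weight $2$. By \eqref{lie} and \eqref{XB}, each term of $\cL_a\cL_bu$ has constant coefficients and contains derivatives of $a$, $b$ and $u$ of total weight $4$. All derivatives of $\zeta^2$ of weight less than $4$ vanish on the diagonal, and those of weight $4$ are constant. At the origin this follows from weighted homogeneity, and elsewhere from left invariance. So only the terms in which all derivatives fall on $a_j$ and $b_j$ survive, and
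\[
\sum_j\cL_{a_j}\cL_{b_jf}u=f\kappa u
\]
for a constant $\kappa\in\mathrm{End}(V)$. By \eqref{product} and Lemma \ref{span} (2), we have $\kappa=0$.

To compute $\kappa$, take $f$ and $u$ constant near the origin:
\[
\kappa=-\rho\Bigl(\sum_j(X_{a_j}B_{b_j})(0)\Bigr)+\sum_j\rho(B_{a_j}(0))\,\rho(B_{b_j}(0)).
\]
The element $\sum_j(X_{a_j}B_{b_j})(0)$ of $\mathfrak{sp}_{2m}\oplus\R I$ and the tensor $\sum_jB_{a_j}(0)\otimes B_{b_j}(0)$ do not depend on $V$. They are $\mathrm{Sp}_{2m}$-invariant, because $\zeta$ is. Hence the first is a multiple of $I$, and the second is a combination of $I\otimes I$ and the Casimir tensor of $\mathfrak{sp}_{2m}$. Taking the trace in \eqref{XB} gives $B_f\equiv\frac12(\partial_zf)I$ modulo $\mathfrak{sp}_{2m}$. So the coefficient of $I\otimes I$ is $\frac14\partial_z\partial_{z'}\zeta^2=-\frac12$. The Casimir element acts on $\Lambda_0^k$ by a scalar. Thus $\kappa=\varphi_k(\rho(I))$, where $\varphi_k$ depends only on $m$ and $k$ and has leading term $-\frac12c^2$ in its variable $c$.
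\end{proof}

These lemmas give the simplicity criterion.

\begin{theorem}\label{simple}
Let $E$ be a tensor bundle. Every nonzero submodule of $\Gamma(E)$ contains $\Gamma_c(E)$ if and only if $E$ is not exceptional. In that case $\Gamma_c(E)$ is simple, and for every nonzero $u\in\Gamma(E)$, each compactly supported section is a finite sum of sections $\pm gu$ with $g\in G$.
\end{theorem}

\begin{proof}
First let $E$ be exceptional. We exhibit a nonzero submodule not containing $\Gamma_c(E)$. For $\Lambda^nT^*M$, which includes $\cR^n$, take the compactly supported forms of integral zero. For $\Lambda^kT^*M$ with $k<n$, take the closed forms. For $\cR^j$ with $j<n$, take $\ker d_j$ from Theorem \ref{rumin}.

In case (H), take the closed primitive $k$-forms. These include the constants if $k=0$. If $k\geq1$, they include $df_1\wedge\dots\wedge df_k$ whenever the $f_i$ Poisson commute. A nonzero example is obtained in an adapted chart from compactly supported functions of $x_1^2+x_2^2,\dots,x_{2m-1}^2+x_{2m}^2$.

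Conversely, let $N\neq0$ and $\Gamma_c(E)\not\subseteq N$. In case (W), Lemma \ref{top} and conjugation show that every $\rho(E_{ii})$ is diagonalizable with eigenvalues in $\{0,-1\}$. So the highest weight of $V$ is $(0,\dots,0,-1,\dots,-1)$, and $V\cong\Lambda^k(\R^n)^*$ for some $k$.

In the other cases, $E_{21}$ is a long root vector of the split algebra $\mathfrak{sl}_n$ or $\mathfrak{sp}_{2m}$, and $\rho(E_{21})^2=0$. By $\mathfrak{sl}_2$-theory, each highest weight of $V$ takes a value at most $1$ on the coroot of the highest root. It is therefore zero or fundamental. This settles cases (S) and (H).

In case (K), it follows that $V$ is a sum of copies of one $\Lambda_0^k$, and Lemma \ref{contact} gives $\varphi_k(\rho(I))=0$. By the first part of the proof, that lemma also applies to $\cR^k$ and $\cR^{n-k}$. So the two roots of $\varphi_k$ are $-k$ and $k-2m-2$. Since $V$ is irreducible, $\rho(I)$ is one of these scalars, and $E$ is $\cR^k$ or $\cR^{n-k}$.
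\end{proof}

\subsection{Simple subquotients of $\Omega^k$}

Let $M$ be compact. Write $\Omega^k$ for the smooth $k$-forms and $Z^k$ for the closed ones, with $\Omega^{-1}=0$. In cases (S) and (H), let $C_0^\infty(M)$ be the space of functions of mean zero with respect to $\mu$.

\begin{proposition}\label{functions}
In cases (S) and (H), a submodule $N\subseteq C^\infty(M)$ which contains a nonconstant function contains $C^\infty_0(M)$.
\end{proposition}

\begin{proof}
We have $\iota_{X_h}\mu=-d\tilde h$, where $\tilde h=h$ in case (S) and $\tilde h=mh\,\omega^{m-1}$ in case (H). Hence $(\cL_hu)\mu=d(du\wedge\tilde h)$. By Lemma \ref{span} (1), the forms $du$ with $u\in N$ span every cotangent space. So every $(n-1)$-form is a finite sum of forms $du\wedge\tilde h$. Thus $\g N=C_0^\infty(M)$, and Theorem \ref{sandwich} applies.
\end{proof}

In case (H), this also follows from \cite{BS1}.

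\begin{theorem}\label{forms}
Let $M$ be compact. Let $0\leq k\leq n$ in case (W), or $1\leq k\leq n-1$ in case (S). The submodules of $\Omega^k$ are $0$, $\Omega^k$, and the additive subgroups between $d\Omega^{k-1}$ and $Z^k$. In particular, each of $d\Omega^{k-1}$ and $\Omega^k/Z^k$ is simple or zero.
\end{theorem}

\begin{proof}
The listed subgroups are invariant, since $G$ acts trivially on de Rham cohomology. Let $N\neq0$ be a submodule. We must show that $d\Omega^{k-1}\subseteq N$, and that $N=\Omega^k$ if $dN\neq0$.

Fix an adapted chart $U$. Let $\xi_i$ be exterior multiplication by $dx_i$, and let $\iota_i$ be contraction with $D_i$. For a bundle map $Q$ of degree $-1$ on forms, put $\{Q\}=dQ+Qd$. The Lie derivative along $X$ is $\{\iota_X\}$. Since $\{Q\}\{Q'\}=dQdQ'+dQQ'd+QdQ'd$, we have
\begin{equation}\label{braces}
\{e^{-sx_i}Q\}\{e^{sx_i}Q'\}=\{Q\}\{Q'\}+s\{Q\xi_iQ'\}.
\end{equation}
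Let $\cQ$ be the vector space of constant $Q$ such that $\{fQ\}N\subseteq N$ for all $f\in C_c^\infty(U)$. Replace $Q'$ by $fQ'$ in \eqref{braces}, and cut off $Q$ away from the support of $f$. This shows that $Q\xi_iQ'\in\cQ$ whenever $Q,Q'\in\cQ$.

Consider the following two statements, for all adapted charts, all $u\in N$, all $f\in C_c^\infty(U)$ and all $l$:
\[
\text{(a)}\quad d(f\iota_lu)\in N,\qquad\qquad\text{(b)}\quad f\iota_l\,du\in N .
\]
By Lemma \ref{span} (1), applied to $N$ and to $dN$, statement (a) implies $d\Omega^{k-1}\subseteq N$, and statement (b) implies $N=\Omega^k$ when $dN\neq0$.

In case (W), Theorem \ref{sandwich} gives $\iota_l\in\cQ$. Hence $\sum_i\iota_i\xi_i\iota_l-(n-k)\iota_l\in\cQ$. This operator equals $\iota_l$ on $k$-forms and vanishes on $(k+1)$-forms, which gives (a). Subtracting from $\{f\iota_l\}u$ gives (b).

In case (S), let $i,j,l$ be distinct. The fields $e^{-sx_i}D_j$ and
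\[
D_i(e^{sx_i}f)D_l-D_l(e^{sx_i}f)D_i=e^{sx_i}\bigl(sfD_l+(D_if)D_l-(D_lf)D_i\bigr)
\]
have potentials on $U$, and the second has a compactly supported one. By \eqref{braces}, the product of their Lie derivatives is polynomial in $s$, with $\{f\iota_j\xi_i\iota_l\}$ as the coefficient of $s^2$. So \eqref{product} gives $\xi_i\iota_j\iota_l\in\cQ$.

If $A$ and $A'$ are even operators not involving the index $l$, then $(A\iota_l)\xi_l(A'\iota_l)=AA'\iota_l$. Hence $A\iota_l\in\cQ$ for every nonempty product $A$ of operators $\xi_i\iota_j$ with $i,j,l$ distinct. Split $\{1,\dots,n\}\setminus\{l\}$ into nonempty sets $J$ and $J'$. On forms not involving $dx_l$, the product
\[
\prod_{i\in J,\ j\in J'}(\xi_i\iota_j)(\xi_j\iota_i)
\]
is the projection onto the monomial $dx_J$. Sum over all $J$ of a given size $p$, where $1\leq p\leq n-2$. We find that $\cQ$ contains the operator equal to $\iota_l$ on $(p+1)$-forms and to zero in the other degrees. This proves (a) for $2\leq k\leq n-1$ and (b) for $1\leq k\leq n-2$. Two cases remain.

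Let $k=1$ and $dN=0$. Choose $u\in N$ and $h$ such that $u(X_h)$ is nonconstant. Then $d(u(X_h))=\cL_hu\in N$. Proposition \ref{functions}, applied to $\{f\mid df\in N\}$, gives $d\Omega^0\subseteq N$.

Let $k=n-1$ and $dN\neq0$. Proposition \ref{functions} gives $dN=C_0^\infty(M)\mu$, so $\Omega^{n-1}=N+Z^{n-1}$. By (a), $\g Z^{n-1}\subseteq d\Omega^{n-2}\subseteq N$. Hence $\g\Omega^{n-1}\subseteq N$. The coefficient of $s^2$ in \eqref{second} now shows that $\rho(E_{21})w\in N$ for every $(n-1)$-form $w$ compactly supported in $U$. Since $\rho(E_{21})\neq0$, Lemma \ref{span} (2) gives $N=\Omega^{n-1}$.
\end{proof}

\begin{remark}
Theorems \ref{sandwich} and \ref{closed} also cover the remaining exceptional bundles in cases (H) and (K). We do not list their invariant subbundles $R$ here.
\end{remark}

\section{Adjoint modules}

Throughout this section $M$ is compact. The adjoint action of $G$ on $\g$ is the pushforward of vector fields. For the Hamiltonian group, the following result is known.

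\begin{theorem}[{\cite[Theorem 1]{BS1}}]\label{BS}
In case (H), let $0\neq u\in C_0^\infty(M)$. There is an integer $d$ such that every $f\in C_0^\infty(M)$ with $\max|f|\leq1$ is a sum of $d$ elements of $Gu$.
\end{theorem}

No subtraction occurs in this statement. The next proposition gives a way to remove the signs for other modules.

\begin{proposition}\label{positive}
Let $E$ be a natural bundle, let $N\subseteq\Gamma(E)$ be a simple linear submodule of infinite dimension, and let $u\in N$. Suppose that there is a nonzero distributional section $w$ such that both $w$ and $-w$ are distributional limits of sequences of positive multiples of elements of $Gu$. Then every element of $N$ is a finite sum of elements of $Gu$.
\end{proposition}

\begin{proof}
Let $\Sigma$ be the additive semigroup generated by $Gu$, and let $C$ be the closure of $\bigcup_{j\geq1}j^{-1}\Sigma$. It is a closed invariant convex cone, contained in $N$ by Theorem \ref{closed}. The operator $T$ from \eqref{average} preserves $C$. Since its kernel is smooth, it takes convergent sequences of distributions to convergent sequences in $\Gamma(E)$. Hence $\pm Tw\in C$. As the support of $\chi$ shrinks to $0$, we have $Tw\to w$, so we can arrange that $Tw\neq0$. Then $C\cap(-C)$ is a nonzero submodule, and $C=N$.

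The submodule $\g N$ has finite codimension in $N$, so it equals $N$. By Proposition \ref{bounded}, there are $u_0\in\Sigma$ and a convex symmetric neighbourhood $O$ of $0$ in $N$ with $u_0+O\subseteq\Sigma$. Since $-u_0\in C$, there are $\sigma\in\Sigma$ and $j\geq1$ with $\sigma/j+u_0\in\frac12O$. Given $v\in N$, multiply $\sigma$ and $j$ by the same large integer so that $v/j\in\frac12O$. Then $o=v/j-\sigma/j-u_0$ lies in $O$, and $v=\sigma+j(u_0+o)\in\Sigma$.
\end{proof}

\begin{theorem}\label{adjoint}
Let $M$ be compact, let $G$ be any of the four classical groups, and let $0\neq X\in\g$.

(1) The adjoint module $\g$ is simple. Moreover, there is an integer $d$ such that the sums $\sum_{i=1}^d(g_iX-g_i'X)$, with $g_i,g_i'\in G$, fill a neighbourhood of $0$ in $\g$.

(2) In cases (S) and (H), and in case (W) with $n\geq2$, every element of $\g$ is a finite sum of elements of $GX$.

(3) In case (K), and in case (W) with $n=1$, the conclusion of (2) holds if and only if the potential of $X$ takes both signs.
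\end{theorem}

\begin{proof}
(1) In cases (W) and (K) we have $\g\cong\Gamma(P)$. The tensor bundle $P$ is not exceptional: $\rho(E_{11})$ has the eigenvalue $1$ in case (W), and $\rho(I)=2$ in case (K). So Theorem \ref{simple} applies. In case (S) we have $\g\cong d\Omega^{n-2}$, which is simple by Theorem \ref{forms}. In case (H) we have $\g\cong C_0^\infty(M)$, which is simple by Proposition \ref{functions}. The second assertion is Proposition \ref{bounded} for $N=\g\subseteq\Gamma(TM)$; here $\g N=N$, as in the preceding proof.

(2) Case (H) follows from Theorem \ref{BS}. In the other cases, centre an adapted chart at a point where $X\neq0$. If $n\geq3$, arrange that $dx_3(X)\neq0$ there. If $n=2$, so that we are in case (W), arrange that $X=(1+x_1)D_1$ near that point. Let $\vartheta$ be the polar angle in the $(x_1,x_2)$-plane, and put
\[
y=\bigl(\tfrac12(x_1^2+x_2^2),x_3,\dots,x_n\bigr).
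\]
By our choice of chart, $dy(X)$ has nonzero mean over some small circle $y=\mathrm{const}$. For $n=2$ this follows from the divergence theorem. So there is a function $\gamma(y)$, supported near this circle, such that the $\vartheta$-mean $f_0(y)$ of $f=d\gamma(X)$ is not identically zero.

The field $\gamma(y)\partial_\vartheta$ lies in $\g$. In case (S) this holds because it is divergence-free and $H_c^{n-1}(\R^n)=0$. Its flow is $\phi_t(\vartheta,y)=(\vartheta+t\gamma(y),y)$, and
\[
t^{-1}\phi_tX=f(\vartheta-t\gamma(y),y)\,\partial_\vartheta+O(|t|^{-1})
\]
uniformly on $M$. Expand $f$ in a Fourier series in $\vartheta$. Its coefficients vanish where $d\gamma=0$. By the Riemann--Lebesgue lemma on the set where $d\gamma\neq0$, all the nonzero modes tend weakly to $0$ as $|t|\to\infty$. Hence
\[
|t|^{-1}\phi_tX\longrightarrow\pm f_0(y)\,\partial_\vartheta\qquad(t\to\pm\infty)
\]
as distributions, and Proposition \ref{positive} applies.

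(3) The line bundle $P$ is oriented, and $G$ preserves its orientation. So the condition is necessary. Suppose that the potential $u$ of $X$ takes both signs, and centre an adapted chart at a point $x_0$ where $u>0$. For $n=1$, call the coordinate $z$ and omit $x$ below.

Let $U_j$ be small neighbourhoods shrinking to $x_0$. Cut off the potential of the dilations $(x,z)\mapsto(e^tx,e^{2t}z)$ so that it is supported in $U_j$ and unchanged near $x_0$. Let $\phi_t\in G$ be the resulting flow. For $t\geq0$, the section $\phi_tu$ equals $u$ outside $U_j$ and is positive on $U_j$. On a fixed smaller ball it is at least $ce^{2t}$, with $c>0$. Choose $t=t_j$ so that its integral over $U_j$ exceeds $j$, and divide by that integral. The resulting sections converge to the Dirac mass at $x_0$.

By transitivity, some element of $Gu$ is negative at $x_0$. The same construction applied to it gives the negative of the Dirac mass. Proposition \ref{positive}, with $N=\Gamma(P)$, finishes the proof.
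\end{proof}

\end{document}
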